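\documentclass[12pt]{article}
\usepackage[top=2.25cm, bottom=2.25cm, left=2.25cm, right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{On the Bollob\'as--Scott conjecture for judicious partitions of mixed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a hypergraph with $n$ vertices and $m$ edges, all of size at most $r$, and let $m_j$ be the number of edges of size $j$. Bollob\'as and Scott conjectured that $H$ has a bipartition in which each class meets at least $\sum_j(1-2^{-j})m_j-o(m)$ edges, or equivalently spans at most $\sum_j2^{-j}m_j+o(m)$ edges. This was known for $r\le3$. We prove the following results.
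\begin{enumerate}
\item The conjecture is false for every $r\ge6$, and so is its analogue for $k$ classes, for every $k\ge2$. As $r\to\infty$, the conjectured bound on spanned edges fails by a factor tending to $k$, which is the largest possible.
\item For all $r$ and $k$, the conjectured bound holds if $m/n^{\lfloor r/2\rfloor-1}\to\infty$. For every $r\ge6$ this density threshold is best possible.
\item The conjecture is true for $r=4$, with no assumption on the density.
\end{enumerate}
The only case that remains undecided is $r=5$ with $m=O(n)$.
\end{abstract}

\section{Introduction}

The Max-Cut problem asks for a bipartition of a graph with as many crossing edges as possible. A random bipartition cuts half of the edges on average, and Edwards \cite{Edwards} determined how much more can always be guaranteed. In a \emph{judicious} partitioning problem, each class has to satisfy its own inequality. A random partition is still the natural benchmark, but now an average is not enough, because vertices of large degree may prevent the classes from being close to their expectations at the same time.

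Bollob\'as and Scott showed that the benchmark can be attained asymptotically for graphs \cite{BS1999} and for $3$-uniform hypergraphs \cite{BS1997}. They conjectured in \cite{BS1997} that every $r$-uniform hypergraph with $m$ edges has a $k$-partition in which each class spans at most $m/k^r+o(m)$ edges. Hou, Wu and Yan \cite{HWY2016} obtained partial results, and Lin and Zeng \cite{LZerror} reduced the error term for $r=3$ to $O(m^{2/3})$. A result for $r=4$ appears in \cite{HWZZ2018}, but Spink and Tiba \cite{ST2020} report that its key lemma is incorrect. The general conjecture is listed as open in \cite{LZr}.

This paper concerns \emph{mixed $r$-graphs}, that is, simple hypergraphs whose edges have size at most $r$. We write $m_j$ for the number of edges of size $j$, and $m=m_1+\dots+m_r$.

\begin{conjecture}[Bollob\'as and Scott \cite{BS2002}]\label{conj}
For fixed $r$, every mixed $r$-graph has a bipartition in which each class meets at least
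\[
\sum_{j=1}^r\Bigl(1-\frac1{2^j}\Bigr)m_j-o(m)
\]
edges.
\end{conjecture}

Let $e(X)$ be the number of edges contained in $X$, and put
\[
g_k(H)=\min_{V(H)=V_1\cup\dots\cup V_k}\ \max_{i}e(V_i),
\qquad
\mu_k(H)=\sum_{j=1}^r\frac{m_j}{k^j}.
\]
In a bipartition, an edge misses one class exactly when it lies in the other. So Conjecture~\ref{conj} says that $g_2(H)\le\mu_2(H)+o(m)$, and its analogue for $k$ classes is $g_k(H)\le\mu_k(H)+o(m)$.

Ma, Yen and Yu \cite{MYY2010} proved this for $r=2$, and Hou and Zeng \cite{HZ2017} sharpened the error term. For $r=3$, a weaker bound is due to Zhang, Tang and Yan \cite{ZTY2015}, and the full statement was recently proved by Lin and Zeng \cite{LZ}. Our first result disproves the conjecture.

\begin{theorem}\label{thm:false}
Let $k\ge2$, $r\ge6$ and $s=\lfloor r/2\rfloor-1$. For every $C>0$ there is $\delta>0$ such that, for all large $n$, some mixed $r$-graph $H$ with $n$ vertices and $m\ge Cn^s$ edges satisfies
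\[
g_k(H)\ge\mu_k(H)+\delta m.
\]
\end{theorem}

In a uniformly random $k$-partition, the classes together span $k\mu_k(H)$ edges on average. Hence $g_k(H)\le k\mu_k(H)$ always holds. For large $r$, this trivial bound is essentially the truth. Let $\rho_k(r)$ be the upper limit, as $m\to\infty$, of the largest value of $g_k(H)/\mu_k(H)$ over mixed $r$-graphs with $m$ edges.

\begin{theorem}\label{thm:ratio}
For every $k\ge2$, we have $k-O_k\bigl(\frac{\log r}{r}\bigr)\le\rho_k(r)\le k$.
\end{theorem}

The next theorem shows that the examples in Theorem~\ref{thm:false} are as dense as they can be.

\begin{theorem}\label{thm:dense}
Let $r,k\ge2$ and $s=\lfloor r/2\rfloor-1$, and let $p_1,\dots,p_k>0$ have sum $1$. Every mixed $r$-graph with $n$ vertices and $m\ge1$ edges has a $k$-partition such that, for each $i$,
\[
e(V_i)\le\sum_{j=1}^rp_i^jm_j+O_{r,k}\Bigl(m\,(n^s/m)^{1/(2r+1)}\Bigr).
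\]
\end{theorem}

For $r=3$ we have $s=0$, and this is the theorem of Lin and Zeng \cite{LZ}. For $r\in\{4,5\}$, it leaves only hypergraphs of bounded average degree. Their treatment needs a different method, and we carry it out for $r=4$.

\begin{theorem}\label{thm:four}
Every mixed $4$-graph has a bipartition in which each class spans at most
\[
\frac{m_1}2+\frac{m_2}4+\frac{m_3}8+\frac{m_4}{16}+O(m^{14/15})
\]
edges.
\end{theorem}

In particular, Theorem~\ref{thm:four} contains the uniform conjecture of \cite{BS1997} for $r=4$ and $k=2$. Together, the theorems give the following picture.

\begin{corollary}
Conjecture~\ref{conj} is true for $r\le4$ and false for $r\ge6$. Among hypergraphs with $m/n\to\infty$, it is true if and only if $r\le5$.
\end{corollary}

We have not been able to decide the case $r=5$, $m=O(n)$.

As in \cite{BS1997}, our upper bounds place the vertices of large degree first and color the others at random with a suitable bias. The proof of Theorem~\ref{thm:dense} follows the convexity method of Lin and Zeng \cite{LZ}. The new point there is the exact range of degrees in which their convexity lemma survives, and the counterexamples lie just outside that range. The proof of Theorem~\ref{thm:four} works where convexity fails.

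\section{Preliminaries}

All hypergraphs are finite and simple, and all edges are nonempty. The degree of a vertex $v$ is denoted by $d(v)$. We write $[k]=\{1,\dots,k\}$, $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$. A polynomial is \emph{multi-affine} if it is affine in each variable, and $\partial_v$ is the derivative with respect to the variable indexed by $v$.

We use two standard concentration inequalities. The first is Chernoff's bound: a binomial random variable $X$ satisfies
\[
\mathbb P(|X-\E X|\ge x)\le2\exp\bigl(-x^2/(2\E X+x)\bigr)\qquad(x>0).
\]
The second is the bounded-difference inequality.

\begin{lemma}[McDiarmid \cite{McDiarmid}]\label{lem:mcd}
Let $X$ be a function of finitely many independent random variables, and suppose that changing the $i$th variable changes $X$ by at most $c_i$. Then $\mathbb P(X>\E X+x)\le\exp(-2x^2/\sum_ic_i^2)$ for $x>0$.
\end{lemma}

\section{Mixed hypergraphs without judicious partitions}

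In this section, we prove Theorems~\ref{thm:false} and~\ref{thm:ratio}. Both come from one construction: a complete star placed on top of a sparse random $r$-uniform hypergraph.

\begin{lemma}\label{lem:construction}
Let $k\ge2$, $2\le s\le r-2$ and $0<a<1$. Put $\lambda=k^{r-s-1}(1-a)/(a\,s!)$ and
\[
\Gamma=\min_{0\le t\le k}\ \max\Bigl\{kat^s+(1-a)t^r,\ (1-a)\Bigl(\frac{k-t}{k-1}\Bigr)^r\Bigr\}.
\]
There are mixed $r$-graphs $H_n$ with $n$ vertices and $(\lambda+1/s!+o(1))n^s$ edges such that $g_k(H_n)\ge(\Gamma-o(1))\mu_k(H_n)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $W$ be a set of $n-1$ vertices. Choose each $r$-subset of $W$ independently with probability $\lambda n^s/\binom{n-1}r$, which is less than $1$ for large $n$. By Chernoff's bound, the number of chosen sets inside a fixed $X\subseteq W$ differs from its mean by more than $n^{s-1/4}$ with probability $\exp(-\Omega(n^{s-1/2}))$. Since $s\ge2$, we may take a union bound over all $X$. So there is an $r$-uniform hypergraph on $W$ in which every set $X$ spans $\lambda(|X|/|W|)^rn^s+o(n^s)$ edges, uniformly in $X$.

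To obtain $H_n$, add a vertex $z$ and all edges $\{z\}\cup A$ with $A\in\binom Ws$. The number of edges is as claimed, and
\[
\mu_k(H_n)=\Bigl(\frac1{s!\,k^{s+1}}+\frac\lambda{k^r}+o(1)\Bigr)n^s=\frac{(1+o(1))n^s}{a\,s!\,k^{s+1}}.
\]
Take any $k$-partition, with $z\in V_1$ say, and put $t_i=k|V_i\cap W|/|W|$. Then
\[
\frac{e(V_1)}{\mu_k(H_n)}=kat_1^s+(1-a)t_1^r+o(1),\qquad
\frac{e(V_i)}{\mu_k(H_n)}=(1-a)t_i^r+o(1)\quad(i\ne1).
\]
Since $\sum_it_i=k$, some $i\ne1$ has $t_i\ge(k-t_1)/(k-1)$. The lemma follows.
\end{proof}

Now we can prove the two theorems.

\begin{proof}[\bf Proof of Theorem~\ref{thm:false}.]
We have $s\ge2$ and $r\ge2s+2$. Apply Lemma~\ref{lem:construction} with $a=1-e^{-ru}$, where $u>0$ is small. Then $\lambda\to\infty$ as $u\to0$, and $\mu_k(H_n)\ge m/k^r$. So it is enough to show that $\Gamma>1$ for all small $u$.

Put $q=k-1$. The second term in the definition of $\Gamma$ is at most $1$ only if $t\ge t_0:=1-q(e^u-1)$. The first term increases with $t$, so we evaluate it at $t_0$. Since $\log t_0=-qu-kqu^2/2+O(u^3)$, we have
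\begin{align*}
(1-a)t_0^r&=1-kru+\tfrac12\bigl(k^2r^2-kqr\bigr)u^2+O(u^3),\\
kat_0^s&=kru-\tfrac12\bigl(kr^2+2kqrs\bigr)u^2+O(u^3).
\end{align*}
The sum is
\[
1+\tfrac12kqr\,(r-2s-1)\,u^2+O(u^3),
\]
which exceeds $1$ for small $u$. Thus for every $t\in[0,k]$ one of the two terms exceeds $1$. By compactness, $\Gamma>1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ratio}.]
The upper bound was explained in the introduction. For the lower bound, let $r$ be large and apply Lemma~\ref{lem:construction} with $s=2$ and $a=1-1/r$. Put $\gamma=2(k-1)\log(kr)/r$. If $t\le1-\gamma$, then the second term in $\Gamma$ is at least
\[
\frac1r\Bigl(1+\frac{2\log(kr)}r\Bigr)^r\ge k.
\]
Otherwise the first term is at least $k(1-1/r)(1-\gamma)^2$. Hence $\rho_k(r)\ge\Gamma\ge k-O_k(\log r/r)$.
\end{proof}

\section{Judicious partitions of dense mixed hypergraphs}

In this section, we prove Theorem~\ref{thm:dense}. The case $s=0$ of the following lemma is due to Lin and Zeng \cite{LZ}.

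\begin{lemma}\label{lem:convex}
Let $s\ge0$ and $T>0$. Let $F\ne0$ and $G$ be polynomials in $t$ with nonnegative coefficients, all of whose monomials have degree between $s+1$ and $2s+3$. For $x\ge0$, let $R(x)$ be the positive solution of $F(t)+xG(t)=T$. Then $R$ is convex.
\end{lemma}

\begin{proof}[\bf Proof.]
Write $P=F+xG$, and let primes on $P$ and $G$ denote derivatives in $t$, evaluated at $t=R(x)$. We have $P'>0$. Differentiating the equation twice gives
\[
\frac{d^2R}{dx^2}=\frac{G\,(2G'P'-GP'')}{(P')^3}.
\]
The assumption on degrees gives $tG'\ge(s+1)G$ and $tP''\le(2s+2)P'$. Hence $2G'P'\ge GP''$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dense}.]
We may assume that $m\ge n^s$, since otherwise the error term is at least $m$. Put $K=(m/n^s)^{2/(2r+1)}\ge1$. Then $K^rn^s=m/\sqrt K$, and this is the order of the error we are allowed. Let
\[
U=\{v:d(v)>m/K\},\qquad W=V(H)\setminus U,
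\]
so that $|U|\le rK$. At most $(|U|+1)^r(n+1)^s=O(m/\sqrt K)$ edges have $s$ or fewer vertices in $W$. Delete them. For $x\in[0,1]^U$, define
\[
f(x,t)=t^r+\sum_{e}t^{|e\cap W|}\prod_{v\in e\cap U}x_v,
\]
where the sum is over the remaining edges. Every power of $t$ that occurs lies between $s+1$ and $r\le2s+3$.

Let $T_i=f(p_i\mathbf 1,p_i)\le1+\sum_jp_i^jm_j$, and let $R_i(x)$ be the positive solution of $f(x,t)=T_i$. By Lemma~\ref{lem:convex}, $R_i$ is convex in each coordinate. Put each vertex of $U$ independently into $S_i$ with probability $p_i$. Jensen's inequality, applied to one coordinate at a time, gives
\[
\E R_i(\mathbf 1_{S_i})\ge R_i(p_i\mathbf 1)=p_i.
\]
So we may fix $S_1,\dots,S_k$ with $\sum_iR_i(\mathbf 1_{S_i})\ge1$, and then choose a probability vector $(q_1,\dots,q_k)$ with $q_i\le R_i(\mathbf 1_{S_i})$.

Put $S_i$ into $V_i$, and put each vertex of $W$ independently into $V_i$ with probability $q_i$. Then $\E e(V_i)\le f(\mathbf 1_{S_i},q_i)\le T_i$. Since $\sum_{w\in W}d(w)^2\le rm^2/K$, Lemma~\ref{lem:mcd} and a union bound give an outcome with $e(V_i)\le T_i+O_{r,k}(m/\sqrt K)$ for all $i$. Restoring the deleted edges completes the proof.
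\end{proof}

\section{Judicious partitions of mixed 4-graphs}

In this section, we prove Theorem~\ref{thm:four}. Lemma~\ref{lem:convex} fails because of edges with exactly one vertex of small degree, and in a sparse hypergraph these edges cannot be deleted. We first show that the resulting loss can be confined to a single vertex $v$ of large degree. We then pay for it in two ways. The edges of size $3$ and $4$ at $v$ are paid for by fixing one well-chosen vertex in advance. The edges of size $2$ at $v$ are paid for by coloring the vertices of small degree with negative correlation.

\subsection{A rounding lemma}

The first half of the following proof is a form of the pipage rounding of Ageev and Sviridenko \cite{AS2004}. Related rounding arguments for judicious partitions appear in \cite{LZerror,LZr}.

\begin{lemma}\label{lem:round}
Let $\kappa>0$, and let $\Delta,Q$ be multi-affine polynomials on $[-1,1]^U$ such that $\partial_u\partial_v(\Delta+yQ)\ge0$ whenever $u\ne v$ and $|y|\le1$. For each $v\in U$, let $\alpha_v\ge0$ be an upper bound for $\partial_vQ$ on the cube. Let $\eta:\{\pm1\}^U\to[-1,1]$ be nondecreasing in each coordinate, and let $x^0\in[-1,1]^U$. Then there are $\eps\in\{\pm1\}^U$, $y\in[-1,1]$ and $y'\in[0,1]$ such that
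\[
\Delta(\eps)+Q(\eps)\eta(\eps)-\kappa\eta(\eps)^2\le\Delta(x^0)+Q(x^0)y+\alpha y'-\kappa(y^2+y'^2),
\]
where either $\alpha=0$, or $\alpha=\alpha_v$ for some $v$ with $|x^0_v|<1$.
\end{lemma}

\begin{proof}[\bf Proof.]
The function $J(q)=\max_{|y|\le1}(qy-\kappa y^2)$ is continuously differentiable, and $|J'|\le1$. Put $F=\Delta+J(Q)$. Call a coordinate \emph{fractional} if it lies in $(-1,1)$. Consider the points of the cube that agree with $x^0$ in its non-fractional coordinates. Among them, let $x$ minimize $F$ and, subject to this, have as few fractional coordinates as possible.

If $x_v$ is fractional, then $\partial_vQ(x)\ne0$. Otherwise $F$ would be affine in $x_v$, and we could move $x_v$ to $\pm1$.

Suppose that $x_u$ and $x_v$ are fractional and that $A=\partial_uQ(x)$ and $B=\partial_vQ(x)$ have the same sign. Put $y^*=J'(Q(x))$. By minimality, $\partial_u$ and $\partial_v$ of $\Delta+y^*Q$ vanish at $x$. So changing $(x_u,x_v)$ by $(\delta_u,\delta_v)$ changes $\Delta+y^*Q$ by $c\,\delta_u\delta_v$ for some $c\ge0$. It changes $Q$ by $A\delta_u+B\delta_v+C\delta_u\delta_v$ for some $C$. Follow the curve
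\[
\delta_v=-\frac{A\delta_u}{B+C\delta_u},\qquad\delta_u\ge0,
\]
until it first meets the boundary of the square $[-1,1]^2$. Along the way $Q$ is constant and $\delta_u\delta_v\le0$, so $F$ never exceeds $F(x)$. This contradicts the choice of $x$.

Thus $x$ has at most two fractional coordinates: at most one, $u$, with $\partial_uQ(x)<0$, and at most one, $v$, with $\partial_vQ(x)>0$. Choose $\eps\in\{\pm1\}^U$ with independent coordinates and mean $x$, and put $\xi=\eps-x$. Then
\[
Q(\eps)=Q(x)+\partial_uQ(x)\,\xi_u+\partial_vQ(\eps)\,\xi_v,
\]
where a term is omitted if its vertex does not exist. Since $\eta$ is nondecreasing, $\E[\xi_u\eta]\ge0$ and $\E[\xi_v\eta\mid\eps_u]\ge0$. The factor $\partial_vQ(\eps)$ depends only on $\eps_u$.

Let $\bar y$ and $y'$ be the mean and standard deviation of $\eta(\eps)$. By the Cauchy--Schwarz inequality, $\E[\xi_v\eta]\le y'$. Put $\alpha=\alpha_v$ if $v$ exists, and $\alpha=0$ otherwise. Then
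\begin{align*}
\E\bigl[\Delta(\eps)+Q(\eps)\eta-\kappa\eta^2\bigr]
&\le\Delta(x)+Q(x)\bar y-\kappa\bar y^2+\alpha y'-\kappa y'^2\\
&\le F(x^0)+\alpha y'-\kappa y'^2.
\end{align*}
Take an outcome $\eps$ that does at least as well as the mean, and take $y$ attaining the maximum in $J(Q(x^0))$.
\end{proof}

\subsection{Vertices of small degree}

From now on, $H$ is a mixed $4$-graph with $m$ edges. Put
\[
U=\{v:d(v)>m^{4/5}\},\qquad W=V(H)\setminus U.
\]
Then $|U|\le4m^{1/5}$, so only $O(m^{4/5})$ edges lie inside $U$. We delete these edges. For each remaining edge $e$, write $h=h_e=|e\cap U|$ and $a=a_e=|e\cap W|\ge1$.

An edge with $h=a=1$ is a \emph{spoke}, and its vertex in $W$ is a \emph{leaf}. A leaf is \emph{heavy} if its degree exceeds $m^{1/15}$. There are at most $4m^{14/15}$ heavy leaves. Among the other leaves, let $L_1$ be the set of those that lie in an edge with $a\ge2$, and let $L_0$ be the set of the rest.

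A \emph{star} is a subset of $W$ consisting of a \emph{center} and one or more \emph{petals}, each of which shares an edge with the center. The center and any one petal form a \emph{link}. Separating centers from petals is a familiar way to prove bounds of Edwards type (see \cite{EGK1997}). We need the following version for hypergraphs.

\begin{lemma}\label{lem:stars}
There are pairwise disjoint stars, and an assignment of an edge to every vertex of $L_1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No edge contains two petals of the same star, and each star has at most one petal outside $L_1$.
\item Each assigned edge either contains a link and is assigned to at most three vertices, or contains two disjoint links and is assigned to exactly four vertices.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Choose a largest family of pairs $(P_i,e_i)$ in which the $e_i$ are distinct edges and the sets $P_i\subseteq e_i\cap W$ are disjoint and of size $2$. Let $R=W\setminus\bigcup_iP_i$. Let $R_1$ be the set of vertices of $R$ that lie in some $e_i$, and let $R_2=R\setminus R_1$. An edge containing a vertex of $R_2$ is none of the $e_i$. By maximality, it contains no other vertex of $R$.

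Say that $w\in R_2$ is \emph{attached} to $x$ if some edge contains both. Let $P_i=\{x,x'\}$, and suppose that $w$ is attached to $x$ by the edge $e$. We make two observations.
\begin{itemize}
\item No $w'\in R_2\setminus\{w\}$ is attached to $x'$. If one were, by an edge $e'$, then $e'\ne e$ and we could replace $(P_i,e_i)$ by $(\{w,x\},e)$ and $(\{w',x'\},e')$.
\item We have $e_i\cap R=\varnothing$. If $c\in e_i\cap R$, then we could replace $(P_i,e_i)$ by $(\{w,x\},e)$ and $(\{c,x'\},e_i)$.
\end{itemize}
So each index $i$ is of one of three kinds:
\begin{enumerate}[label=(\alph*)]
\item nothing is attached to $P_i$;
\item $e_i\cap R=\varnothing$, exactly one vertex is attached to $P_i$, and it is attached to both vertices of $P_i$;
\item $e_i\cap R=\varnothing$, and exactly one vertex $x_i$ of $P_i$ has vertices attached to it.
\end{enumerate}
Make each $P_i$ a star, with center $x_i$ in case (c). Assign $e_i$ to the vertices of $P_i\cap L_1$.

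Every $w\in R_2\cap L_1$ is attached to some $P_i$. Fix one such $i$. If $i$ is of kind (b), assign $e_i$ to $w$. If $i$ is of kind (c), add $w$ as a petal to the star with center $x_i$, and assign to $w$ an edge containing $w$ and $x_i$. This edge is assigned to no other vertex. No edge contains $w$ together with another petal of this star.

Finally, choose a maximal family of disjoint pairs of the form $e_i\cap R$, with one index $i$ for each pair. Make each chosen pair a star, and assign its edge $e_i$ to its vertices in $L_1$. This edge contains two disjoint links and is assigned to at most four vertices. To every other vertex of $R_1\cap L_1$, assign an edge $e_i$ containing it. By maximality, each $e_i$ receives at most one such vertex, and then $i$ is of kind (a) and is not a chosen index. Both (i) and (ii) follow.
\end{proof}

Fix such stars and such an assignment. For $y\in[-1,1]$, put $q=(1-y)/2$ and distribute $W$ at random between $V_1$ and $V_2$ by the following independent choices.
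\begin{itemize}
\item For each star, choose $\zeta$ uniformly from $[0,1]$. Its center goes to $V_1$ if and only if $\zeta<q$, and its petals go to $V_1$ if and only if $\zeta>1-q$.
\item Each vertex of $L_0$ goes to $V_1$ with probability $(2-3y+y^3)/4$. Such a vertex belongs to no star.
\item Each other vertex of $W$ goes to $V_1$ with probability $q$.
\end{itemize}
Interchanging $V_1$ and $V_2$ has the same effect as replacing $y$ by $-y$. Define
\[
g_e(y)=2^{a}\,\mathbb P(e\cap W\subseteq V_1).
\]
This function is continuous, and $g_e(1)=0$. If $e$ contains a vertex of $L_0$, then $a=1$ and
\begin{equation}\label{eq:g0}
g_e(y)=(1-y)^2(1+y/2).
\end{equation}
Otherwise, suppose that $e$ contains exactly $j$ links. They lie in different stars by Lemma~\ref{lem:stars}(i), so
\begin{equation}\label{eq:g}
g_e(y)=(4y_-)^j(1-y)^{a-2j},\qquad\text{and}\qquad 4y_-\le(1-y)^2.
\end{equation}

\subsection{A quadratic upper bound}

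Give each edge the weight $w_e=2^{4-|e|}$. From every assigned edge, split off a copy of weight $1$, and call this copy \emph{selected}. The remaining weight is treated as a separate, unselected edge. A selected edge is \emph{double} if it is assigned to four vertices, and \emph{single} otherwise. Spokes have weight $4$ and are never selected.

A vector $\eps\in\{\pm1\}^U$ describes a partition of $U$, with $\eps_v=1$ meaning $v\in V_1$. For $x\in[-1,1]^U$, put
\[
X_e(x)=\prod_{v\in e\cap U}(1+x_v),\qquad
P_e(x)=\frac{X_e(x)+X_e(-x)}2,\qquad
Q_e(x)=\frac{X_e(x)-X_e(-x)}2.
\]
Let $f(\eps,y)=\sum_ew_eX_e(\eps)g_e(y)$. Then
\begin{equation}\label{eq:f}
16\,\E e(V_1)=f(\eps,y),\qquad16\,\E e(V_2)=f(-\eps,-y),\qquad\sum_ew_e\le16\mu_2(H).
\end{equation}

We combine the two classes with weights $\varphi(y)$ and $\varphi(-y)$. For $|y|<1$, define
\[
\varphi(y)=\frac{1+y/2}{1-y},\qquad
\Lambda(y)=\frac{\varphi(y)+\varphi(-y)}2=1+\frac{3y^2}{2(1-y^2)}\ge1+\frac32y^2,
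\]
and
\[
\psi_e(\eps,y)=\frac{X_e(\eps)\varphi(y)g_e(y)+X_e(-\eps)\varphi(-y)g_e(-y)}2-\Lambda(y).
\]
Table~\ref{tab} divides the edges into eleven types. Types 1--7 are unselected, and types 3--7 contain no vertex of $L_0$. The last four columns will be used in Section~\ref{sec:final}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{clccccccc}
\toprule
Type&Edges&$\theta_e$&$\beta_e$&$\kappa_e$&$\nu_e$&$b_e^+$&$b_e^-$&$\lambda_e$\\
\midrule
1&$h=0$&$1$&$0$&$0$&$0$&$0$&$0$&$0$\\
2&$h\ge1$, meeting $L_0$&$1$&$0$&$3/2$&$3$&$0$&$0$&$6$\\
3&$h=1$, $a=1$&$1$&$-1/2$&$3/2$&$0$&$0$&$1/2$&$1/4$\\
4&$h=2$, $a=1$&$1$&$-1/2$&$3/2$&$1$&$0$&$1$&$4$\\
5&$h=3$, $a=1$&$1$&$-1/2$&$3/2$&$3$&$-3/2$&$8/5$&$8$\\
6&$h\in\{1,2\}$, $a=2$&$1$&$1/2$&$3/2$&$1$&$1$&$0$&$4$\\
7&$h=1$, $a=3$&$1$&$3/2$&$1$&$0$&$3/2$&$0$&$2$\\
\midrule
8&single, $h=0$&$2/5$&$0$&$-2$&$0$&$0$&$0$&$0$\\
9&single, $h=1$&$2/5$&$8/5$&$-1/10$&$0$&$8/5$&$0$&$2$\\
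10&single, $h=2$&$2/5$&$6/5$&$-3/10$&$2/5$&$12/5$&$0$&$4$\\
11&double&$0$&$0$&$-13/2$&$0$&$0$&$0$&$0$\\
\bottomrule
\end{tabular}
\caption{The types of edges and their parameters.}\label{tab}
\end{table}

\begin{lemma}\label{lem:quadratic}
For every edge $e$, every $\eps\in\{\pm1\}^U$ and every $y$ with $|y|<1$,
\[
\psi_e(\eps,y)\le\theta_eP_e(\eps)-1-\beta_eQ_e(\eps)\,y-\kappa_ey^2.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Suppose first that $h\ge1$. If $\varphi(y)g_e(y)\le\theta-\beta y+cy^2$ on $(-1,1)$, then
\[
\psi_e\le\theta P_e-1-\beta Q_ey-\Bigl(\frac32-cP_e\Bigr)y^2.
\]
Here $P_e=1$ if $h=1$, and $P_e\le2$ if $h=2$. By \eqref{eq:g0} and \eqref{eq:g}, the following bounds on $\varphi g_e$ settle types 2--7:
\[
\begin{array}{ll}
\text{type 2:}&(1+y/2)^2(1-y)=1-y^2(3+y)/4\le1,\\
\text{types 3--5:}&1+y/2,\\
\text{type 6:}&(1+y/2)(1-y)\le1-y/2,\\
\text{type 7:}&(1+y/2)(1-y)^2=1-3y/2+y^3/2\le1-3y/2+y^2/2.
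\end{array}
\]
A selected edge has $g_e(y)=0$ for $y\ge0$, so let $y=-u<0$. For type 9,
\[
\varphi g_e\le4u-2u^2=\tfrac25(1+2u)^2-\tfrac25(1-3u)^2.
\]
Thus $\varphi g_e\le\frac25(1-2y)^2$ for all $y$. For type 10, we have $\varphi g_e=(4u-2u^2)/(1+u)$ and
\[
(2+3u)^2(1+u)-10(4u-2u^2)=(2-6u)^2+5u^2+9u^3\ge0.
\]
Thus $\varphi g_e\le\frac1{10}(2-3y)^2$ for all $y$. These bounds give the stated parameters.

Now let $h=0$. Then $P_e=1$ and $Q_e=0$, and $\psi_e+\Lambda$ is the even part of $\varphi g_e$. Put $u=|y|$. The even parts of $\varphi(y)(1-y)^a$ for $a=1,2,3,4$ are $1$, $1-u^2/2$, $1$ and $1+3u^2/2-u^4/2$. So for type 1 the even part is at most $1+3u^2/2$; this also holds when $e$ meets $L_0$, since then $\varphi g_e\le1$. For type 8, it is at most
\[
2u(1+u)(1-u/2)\le2u+u^2\le\tfrac25+\tfrac72u^2.
\]
For type 11, it equals $8u^2\varphi(-u)\le8u^2$. Subtracting $\Lambda\ge1+3u^2/2$ completes the proof.
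\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}\label{sec:final}

The main step is to make both expectations in \eqref{eq:f} small.

\begin{lemma}\label{lem:main}
There are $\eps\in\{\pm1\}^U$ and $y\in[-1,1]$ such that
\[
f(\eps,y)=f(-\eps,-y)\le\sum_ew_e+4m^{14/15}.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
If no edge meets $U$, take $y=0$ and use $g_e(0)\le1$. So assume that some edge meets $U$.

Let $\eta(\eps)$ be the least $y\in[-1,1]$ with $f(\eps,y)\le f(-\eps,-y)$. It exists because $f(\eps,1)=0$. The two sides are equal at $y=\eta(\eps)$, by continuity and because $f(-\eps,1)=0$. Since $f$ is nondecreasing in $\eps$, so is $\eta$. If $\eta(\eps)=\pm1$ for some $\eps$, then both sides are $0$ and we are done. So assume that $|\eta|<1$ everywhere.

Define
\[
\Delta=\sum_ew_e(\theta_eP_e-1),\qquad Q=-\sum_ew_e\beta_eQ_e,\qquad\kappa=\sum_ew_e\kappa_e.
\]
For $\eta=\eta(\eps)$, Lemma~\ref{lem:quadratic} gives
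\begin{equation}\label{eq:target}
\Lambda(\eta)\Bigl(f(\eps,\eta)-\sum_ew_e\Bigr)=\sum_ew_e\psi_e(\eps,\eta)\le\Delta(\eps)+Q(\eps)\eta-\kappa\eta^2.
\end{equation}
As $\Lambda\ge1$, it suffices to find $\eps$ for which the right-hand side is at most $4m^{14/15}$.

We check the hypotheses of Lemma~\ref{lem:round}. Only selected edges have $\kappa_e<0$. Every vertex of $L_1$ lies in a spoke of type 3, which contributes $6$ to $\kappa$. So each selected edge is outweighed by the spokes at the vertices to which it is assigned, and $\kappa>0$. Next, an edge containing $u,v\in U$ contributes $w_e\theta_e$ to $\partial_u\partial_v(\Delta+yQ)$ if $h=2$, and at least $w_e(1-|y|/2)$ if $h=3$. So these derivatives are nonnegative.

For $v\in U$, put
\[
A_v=\sum_{\substack{e\ni v\\ \text{type 3}}}w_e,\qquad
B_v=\sum_{\substack{e\ni v\\ \text{type 4 or 5}}}(h_e-1)w_e,\qquad
C_v=\sum_{\substack{e\ni v\\ \beta_e>0}}\beta_ew_e.
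\]
For $v\in e$, we have $\partial_vQ_e=1$ if $h\le2$, and $\partial_vQ_e\le2$ if $h=3$. All edges with $\beta_e>0$ have $h\le2$. Hence
\[
\partial_vQ\le\frac{A_v+B_v}2-C_v.
\]
Among the vertices with $B_v>2C_v$, let $z$ maximize $B_v$, and put $B=B_z$. If there is no such vertex, put $B=0$ and omit all terms involving $z$ below. In either case we may take $\alpha_v=(A_v+B)/2$ for every $v$.

Define $t\ge0$ by
\begin{equation}\label{eq:t}
B=t\sum_e\lambda_ew_e.
\end{equation}
Since $\lambda_e=4(h_e-1)$ for types 4 and 5, we have $t\le1/4$. Let $x^0_z=1$, and let $x^0_u=-t$ for all other $u\in U$. Apply Lemma~\ref{lem:round}, and write $\sigma^2=y^2+y'^2$. We obtain $\eps$ for which the right-hand side of \eqref{eq:target} is at most
\begin{equation}\label{eq:S}
S:=\sum_ew_e\bigl(\theta_e-1+\tau_e-\kappa_e\sigma^2\bigr)+\frac{(A_v+B)y'}2,
\end{equation}
where
\[
\tau_e=\theta_e\bigl(P_e(x^0)-1\bigr)-\beta_eQ_e(x^0)\,y.
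\]
Here $v\ne z$, and we read $A_v=0$ if the lemma gives $\alpha=0$. Put $(\omega,b_e)=(1/2,b_e^+)$ if $y\ge0$, and $(\omega,b_e)=(1/4,b_e^-)$ if $y<0$.

\begin{claim}\label{clm:tau}
We have
\[
\sum_ew_e\tau_e\le B(-t+\omega|y|)+\frac{A_zy_+}2+\sum_ew_e\bigl(\nu_et^2+b_et|y|\bigr).
\]
\end{claim}

\begin{proof}
If $h=0$, then $\tau_e=0$. For $h\ge1$, the pair $(P_e(x^0)-1,\,Q_e(x^0))$ is as follows:
\[
\begin{array}{c|ccc}
&h=1&h=2&h=3\\ \hline
z\notin e&(0,\,-t)&(t^2,\,-2t)&(3t^2,\,-3t-t^3)\\
z\in e&(0,\,1)&(-t,\,1-t)&(-2t+t^2,\,(1-t)^2)
\end{array}
\]
If $z\notin e$, this gives $\tau_e\le\nu_et^2+b_et|y|$ for every type. For type 5 we use $(3+t^2)/2\le8/5$. If $z\in e$, the same bound holds after adding to its right-hand side the term
\[
\begin{cases}
y_+/2&\text{for type 3},\\
(h-1)(-t+\omega y)&\text{for types 4 and 5},\\
-\beta_ey&\text{for the other types}.
\end{cases}
\]
For type 5 with $y\ge0$, this uses $(1-t)^2/2\le1-3t/2$, which holds as $t\le1/4$. The other cases are immediate from the table.

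The weighted sum of the added terms is $A_zy_+/2+B(-t+\omega y)-C_zy$. If $y\ge0$, we drop the last term. If $y<0$, then $C_z\le B/2$ gives $By/4-C_zy\le B|y|/4$.
\end{proof}

Substitute Claim~\ref{clm:tau} into \eqref{eq:S}, and use \eqref{eq:t} to distribute $B$ among the edges. This gives
\begin{equation}\label{eq:ST}
S\le\frac{A_zy_++A_vy'}2+\sum_ew_eT_e,
\end{equation}
where
\[
T_e=\theta_e-1-\kappa_e\sigma^2-(\lambda_e-\nu_e)t^2+t\Bigl((\lambda_e\omega+b_e)|y|+\frac{\lambda_ey'}2\Bigr).
\]
For types 1, 8 and 11, the terms involving $t$ vanish. For the other types, maximizing over $t$ and applying the Cauchy--Schwarz inequality gives
\[
T_e\le\theta_e-1+(M_e-\kappa_e)\sigma^2,\qquad
M_e=\frac{(\lambda_e\omega+b_e)^2+\lambda_e^2/4}{4(\lambda_e-\nu_e)}.
\]
Taking the larger value over the two signs of $y$, we obtain
\[
\begin{array}{c|ccccccc}
\text{type}&2&4&5&6&7&9&10\\ \hline
M_e\le&3/2&2/3&181/125&13/12&29/32&97/100&73/45\\
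\kappa_e&3/2&3/2&3/2&3/2&1&-1/10&-3/10
\end{array}
\]
Consequently,
\begin{equation}\label{eq:T}
T_e\le\begin{cases}
0&\text{for types 1, 2, 4, 5, 6, 7},\\
-\frac35+2\sigma^2&\text{for single edges},\\
-1+\frac{13}2\sigma^2&\text{for double edges}.
\end{cases}
\end{equation}

It remains to account for the spokes of type 3. Each belongs to a leaf that is heavy or lies in $L_1$. Define the \emph{cost} of such a leaf as the total contribution of its spokes to the right-hand side of \eqref{eq:ST}, including their part of $(A_zy_++A_vy')/2$.

\begin{claim}\label{clm:leaf}
For every $c\in[0,3]$, the cost of a leaf is at most $(23/4-c)^{-1}-c\sigma^2$.
\end{claim}

\begin{proof}
Let $e$ have type 3. Maximizing over $t$ gives
\[
T_e\le\Bigl(\frac{y_+}8+\frac{9y_-}{16}+\frac{y'}8\Bigr)^2-\frac32\sigma^2.
\]
Put $\rho^2=y_+^2+y'^2$ with $\rho\ge0$. Since one of $y_+,y_-$ is zero, the square is at most $\rho^2/32+81y_-^2/128$. Hence
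\[
w_eT_e\le-\frac{23}4\rho^2-3y_-^2.
\]
Since $H$ is simple, the leaf has at most one spoke to $z$, which adds $2y_+$, and at most one spoke to $v$, which adds $2y'$. If it does not have both, its cost is at most
\[
2\rho-\frac{23}4\rho^2-3y_-^2\le\frac1{23/4-c}-c\sigma^2.
\]
If it has both, its cost is at most
\[
2\sqrt2\,\rho-\frac{23}2\rho^2-3y_-^2\le\frac2{23/2-c}-c\sigma^2\le\frac1{23/4-c}-c\sigma^2.\qedhere
\]
\end{proof}

Group each selected edge with the leaves to which it is assigned. For a single edge with $j\in\{1,2,3\}$ leaves, use \eqref{eq:T} and Claim~\ref{clm:leaf} with $c=2/j$. The group contributes at most
\[
-\frac35+\frac{4j^2}{23j-8}\le-\frac35+\frac{36}{61}<0.
\]
For a double edge, take $c=13/8$. The group contributes at most $-1+32/33<0$. These groups cover all of $L_1$. Each heavy leaf costs less than $1$, by Claim~\ref{clm:leaf} with $c=0$. All other edges contribute at most $0$, by \eqref{eq:T}. Therefore $S\le4m^{14/15}$, as required.
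\end{proof}

Now we can prove Theorem~\ref{thm:four}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:four}.]
Take $\eps$ and $y$ from Lemma~\ref{lem:main}. Partition $U$ according to $\eps$, and partition $W$ at random with parameter $y$. By \eqref{eq:f}, for $i=1,2$,
\[
\E e(V_i)\le\mu_2(H)+O(m^{14/15}).
\]
The random partition is determined by one independent variable for each star and one for each other vertex of $W$. Changing a variable changes $e(V_i)$ by at most the sum of the degrees of the vertices it controls.

By Lemma~\ref{lem:stars}(i), a star has at most as many petals as its center has edges, and all but one of these petals have degree at most $m^{1/15}$. So each such degree sum is at most $2m^{4/5}+m^{4/5}m^{1/15}=O(m^{13/15})$. The degree sums add up to at most $4m$, so the sum of their squares is $O(m^{28/15})$. By Lemma~\ref{lem:mcd}, some outcome satisfies $e(V_i)\le\mu_2(H)+O(m^{14/15})$ for both $i$. Restoring the $O(m^{4/5})$ edges inside $U$ completes the proof.
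\end{proof}

\begin{thebibliography}{99}

\bibitem{AS2004}
A.~A.~Ageev and M.~I.~Sviridenko,
\emph{Pipage rounding: a new method of constructing algorithms with proven performance guarantee},
J. Comb. Optim. \textbf{8} (2004) 307--328.

\bibitem{BS1997}
B.~Bollob\'as and A.~D.~Scott,
\emph{Judicious partitions of hypergraphs},
J. Combin. Theory Ser. A \textbf{78} (1997) 15--31.

\bibitem{BS1999}
B.~Bollob\'as and A.~D.~Scott,
\emph{Exact bounds for judicious partitions of graphs},
Combinatorica \textbf{19} (1999) 473--486.

\bibitem{BS2002}
B.~Bollob\'as and A.~D.~Scott,
\emph{Problems and results on judicious partitions},
Random Struct. Alg. \textbf{21} (2002) 414--430.

\bibitem{Edwards}
C.~S.~Edwards,
\emph{Some extremal properties of bipartite subgraphs},
Canad. J. Math. \textbf{25} (1973) 475--485.

\bibitem{EGK1997}
P.~Erd\H{o}s, A.~Gy\'arf\'as and Y.~Kohayakawa,
\emph{The size of the largest bipartite subgraphs},
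Discrete Math. \textbf{177} (1997) 267--271.

\bibitem{HWY2016}
J.~Hou, S.~Wu and G.~Yan,
\emph{On judicious partitions of uniform hypergraphs},
J. Combin. Theory Ser. A \textbf{141} (2016) 16--32.

\bibitem{HWZZ2018}
J.~Hou, S.~Wu, Q.~Zeng and W.~Zhu,
\emph{The Bollob\'as--Scott conjecture for 4-uniform hypergraphs},
SIAM J. Discrete Math. \textbf{32} (2018) 505--521.

\bibitem{HZ2017}
J.~Hou and Q.~Zeng,
\emph{Judicious partitioning of hypergraphs with edges of size at most 2},
Combin. Probab. Comput. \textbf{26} (2017) 267--284.

\bibitem{LZ}
S.~Lin and Q.~Zeng,
\emph{On several judicious partitioning problems of graphs and hypergraphs},
arXiv:2610.19800 (2026).

\bibitem{LZerror}
S.~Lin and Q.~Zeng,
\emph{The $O(m^{2/3})$ error term for judicious partitions of 3-uniform hypergraphs},
arXiv:2610.09864 (2026).

\bibitem{LZr}
S.~Lin and Q.~Zeng,
\emph{Judicious $r$-partitions of $r$-uniform hypergraphs},
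arXiv:2611.13660 (2026).

\bibitem{MYY2010}
J.~Ma, P.~Yen and X.~Yu,
\emph{On several partitioning problems of Bollob\'as and Scott},
J. Combin. Theory Ser. B \textbf{100} (2010) 631--649.

\bibitem{McDiarmid}
C.~McDiarmid,
\emph{On the method of bounded differences},
in Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{ST2020}
H.~Spink and M.~Tiba,
\emph{Judiciously 3-partitioning 3-uniform hypergraphs},
Random Struct. Alg. \textbf{56} (2020) 1205--1221.

\bibitem{ZTY2015}
Y.~Zhang, Y.~C.~Tang and G.~Y.~Yan,
\emph{On judicious partitions of hypergraphs with edges of size at most 3},
European J. Combin. \textbf{49} (2015) 232--239.

\end{thebibliography}
\end{document}
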